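\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\title{Insensitivity of Infinite Loss Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a loss network with infinitely many links, Poisson arrivals on fixed routes, and arbitrary holding time distributions. When the network is finite, its stationary occupancy depends on the holding times only through their means. When it is infinite, it may have several stationary regimes, and the classical proofs do not say whether their occupancy laws share this property. We show that they do, at every load, on all networks satisfying a recurrence condition, which covers the line and the plane. The stationary occupancy laws are then exactly the Gibbs measures. In any dimension, the same holds for the translation invariant regimes of a homogeneous network, and the network started empty approaches the set of Gibbs measures. In both settings there are no sustained oscillations, even with constant holding times. The proofs rest on a rate conservation identity for the entropy of the calls in progress. Some hypothesis on the network is necessary: we construct an infinite loss network with fixed routing in which insensitivity fails.
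\end{abstract}

\section{Introduction}

We study a network with a countable set $J$ of links and a countable set $R$ of routes. Each route uses a finite non-empty set of links, which we also denote by $r$. Calls are offered to route $r$ at the points of a Poisson process of rate $\lambda_r>0$. Their holding times are independent, with a law $G_r$ on $(0,\infty)$ of finite mean $\tau_r$. The load of the route is $\rho_r=\lambda_r\tau_r$. We assume throughout that
\begin{equation}\label{eq:finite}
\sum_{r\ni j}(\lambda_r+\rho_r)<\infty\qquad\text{for every link } j.
\end{equation}
Let $n_r$ be the number of calls in progress on route $r$. Each link $j$ allows a certain set of finitely supported vectors $(n_r)_{r\ni j}$, which contains $0$ and is closed under the removal of calls. The usual example is a capacity constraint $\sum_r A_{jr}n_r\le C_j$. The occupancy $n=(n_r)_{r\in R}$ is \emph{feasible} if every link allows it. An offered call is accepted if the resulting occupancy is feasible, and is lost otherwise.

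This is the standard model of circuit switching \cite{kelly91}, and it also describes channel assignment and carrier sensing in wireless networks. For instance, take the edges of a graph as links of capacity one, and let each vertex be a route that uses its incident edges. This gives the \emph{hard-core network}, in which a node may transmit only when its neighbors are silent.

In a finite network, the stationary law of $n$ is that of independent Poisson variables of means $\rho_r$ conditioned on feasibility, whatever the laws $G_r$ are \cite{sevastyanov,burman}. This \emph{insensitivity} is what justifies the exponential model for traffic whose holding times are constant or heavy tailed. The infinite counterpart of the formula is a \emph{Gibbs measure}: a law on feasible occupancies such that, for every finite set of routes, the occupancies of these routes given all the others are independent Poisson variables of means $\rho_r$ conditioned on feasibility. There may be several Gibbs measures, and they are used to describe phase transitions in large networks \cite{kelly85,luen}.

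The problem we address is whether insensitivity holds in an infinite network. The finite proofs verify that the product form is stationary, and then appeal to uniqueness. That last step is no longer available. A change of the holding times could conceivably create new stationary regimes, or oscillations, even if the Gibbs measure is unique. To our knowledge, no method was available to exclude this beyond light traffic.

We use the following terms, which are made precise in Section~\ref{sec:setup}. A \emph{regime} is any solution of the dynamics. Its \emph{state} $S_t$ lists the route, age and holding time of each call in progress at time $t$. A regime defined at all times is \emph{stationary} if the law of $S_t$ is constant in $t$, and \emph{periodic} if this law is periodic in $t$. For a law $\mu$ on occupancies, $\mu^G$ denotes the law of the state obtained by drawing $n$ from $\mu$ and giving each call on route $r$, independently, an age $v$ and a holding time $s$ with law $\tau_r^{-1}\one_{\{0\le v<s\}}\,dv\,G_r(ds)$.

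\begin{definition}
For $g:J\to[0,1]$ with finite support, let
\[
\mathcal{E}(g)=\sum_{r\in R}\lambda_r\Big(\max_{j\in r}g(j)-\min_{j\in r}g(j)\Big)^2 .
\]
The network is \emph{recurrent} if, for every finite $\Lambda\subset J$, the infimum of $\mathcal{E}(g)$ over such functions with $g=1$ on $\Lambda$ is zero.
\end{definition}

When each route has two links, this is the usual recurrence of the electrical network with conductances $\lambda_r$. The condition involves neither the capacities nor the holding times, and it is unaffected when all the arrival rates are multiplied by a constant.

\begin{theorem}\label{thm:recurrent}
Suppose that the network is recurrent, and let the laws $G_r$ be arbitrary. A probability measure is the law of the state in a stationary regime if and only if it equals $\mu^G$ for some Gibbs measure $\mu$. Moreover, every periodic regime is stationary.
\end{theorem}

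The proof is given in Section~\ref{sec:recurrent}. In particular, the set of stationary occupancy laws depends on the traffic only through the loads $\rho_r$.

By a \emph{network on $\Z^d$} we mean one with $J=\Z^d\times K$, where $K$ is finite. The sites of a route are the first coordinates of its links. Let $\lambda^*(\ell)$ be the supremum, over $z\in\Z^d$, of the total arrival rate of the routes whose sites have diameter $\ell$ in the sup norm and whose lexicographically first site is $z$.

\begin{proposition}\label{prop:planar}
A network on $\Z^d$ with $d\le2$ and $\sum_{\ell\ge1}\ell^d\lambda^*(\ell)<\infty$ is recurrent.
\end{proposition}

The short computation is in Appendix~\ref{app:planar}. The hypothesis holds if the routes have bounded diameter and the sums $\sum_{r\ni j}\lambda_r$ are bounded.

In higher dimensions we use symmetry in place of recurrence. A network on $\Z^d$ is \emph{homogeneous} if the translations act on its routes and preserve the constraints, the rates and the holding time laws. A regime is \emph{translation invariant} if the law of each $S_t$ is.

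\begin{theorem}\label{thm:lattice}
Consider a homogeneous network on $\Z^d$, with any $d\ge1$ and any laws $G_r$.
\begin{enumerate}
\item The laws of the state in translation invariant stationary regimes are exactly the measures $\mu^G$ with $\mu$ a translation invariant Gibbs measure. Every translation invariant periodic regime is stationary.
\item In any translation invariant regime, every sequence of times tending to infinity has a subsequence along which the law of $S_t$ converges locally to $\mu^G$, for some translation invariant Gibbs measure $\mu$.
\end{enumerate}
\end{theorem}

We prove this in Section~\ref{sec:lattice}. Local convergence means convergence of the expectations of bounded measurable functions of the calls that use a given finite set of links. The second statement applies to the network started empty, and it involves no averaging in time.

These results transfer what is known about Gibbs measures to the non-Markovian dynamics. For example, the hard-core model on $\Z^2$ has a unique Gibbs measure at activities below $2.538$ \cite{sinclair}, and more than one at activities above $5.3506$ \cite{blanca}. We obtain the following.

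\begin{corollary}
Consider the hard-core network on $\Z^2$ with the same arrival rate and holding time law at each node, and load $\rho$ per node. If $\rho<2.538$, there is exactly one stationary law of the state, and the network started empty converges locally to it. If $\rho>5.3506$, there are at least two. Both statements hold for every holding time law.
\end{corollary}

It is natural to ask whether the hypotheses of the two theorems can simply be dropped. They cannot.

\begin{theorem}\label{thm:sensitive}
There is a network satisfying \eqref{eq:finite}, with unit capacities, at most two links per route and constant holding times, that has a stationary regime with the following property. Its occupancy law is not Gibbs, and is not invariant for the Markov dynamics with exponential holding times of the same means.
\end{theorem}

The example is built in Section~\ref{sec:example}.

\subsection{Open Questions}

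Our results do not cover regimes without spatial symmetry in three or more dimensions. The rates in Theorem~\ref{thm:sensitive} are unbounded, so that example does not decide this case either.

\begin{question}
Can the set of stationary occupancy laws of a homogeneous network on $\Z^d$, $d\ge3$, depend on the holding time laws when their means are fixed?
\end{question}

\begin{question}
On a recurrent network with a unique Gibbs measure, does the law of $S_t$ converge in every regime? How does the speed depend on the tails of the $G_r$?
\end{question}

\subsection{Main Ideas in the Analysis}

We observe the calls that use a finite set of links $\Lambda$, and record each one by its route and its absolute starting and ending times. In these coordinates the observed configuration is constant between events. It also has a density bounded by one, because the accepted calls form a subset of a Poisson process. No regularity of $G_r$ is needed for this.

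We then write the rate conservation identity for the entropy of this density. By Jensen's inequality, the contribution of a route is controlled by two measures: the configuration found by an accepted call, and the configuration left behind by a departing call. This step takes the place of the memoryless property. A route inside $\Lambda$ dissipates at least the squared Hellinger distance between the two measures. A route crossing the boundary creates at most twice the distance itself. Either recurrence or translation invariance then forces all the distances to vanish.

The equality of the two measures is a form of partial balance. It implies that the density of a configuration does not change while that configuration is in progress. We can therefore remove its calls one at a time, the latest first, and this yields the Gibbs property.

\subsection{Organization of the Paper}

Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:setup} defines regimes. Sections~\ref{sec:densities}--\ref{sec:balance} contain the local analysis, which is valid for every network. The three theorems are proved in Sections~\ref{sec:recurrent}--\ref{sec:example}. Two routine arguments are placed in the Appendix.

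\section{Related Work}\label{sec:related}

Insensitivity was proved by Sevastyanov \cite{sevastyanov} for a single link, and by Burman, Lehoczky and Lim \cite{burman} for finite circuit-switched networks. Van de Ven, Borst, van Leeuwaarden and Prouti\`ere \cite{vandeven} treat finite carrier-sensing networks. The connection with partial balance is developed by Whittle \cite{whittle} and Zachary \cite{zachary}. Those papers start from a measure that satisfies the balance equations and show that it is stationary. Our task is the converse one, for an unknown stationary measure.

For infinite loss networks, the closest results are those of Ferrari and Garcia \cite{ferrari} and of Ferrari, Fern\'andez and Garcia \cite{ffg}. They construct a unique stationary regime by showing that each call has a finite clan of ancestors. They work with exponential holding times, but the branching comparison that they use involves only the loads. It is a light traffic method: for the hard-core network on $\Z^2$ the comparison requires $5\rho<1$. Rybko and Shlosman \cite{rybko} give uniqueness conditions for infinite Jackson networks with general service times. Infinite queueing networks of other types are known to sustain oscillations \cite{rsv}.

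For Markovian spin systems, the entropy method is due to Holley \cite{holley}, who treated translation invariant measures. Holley and Stroock \cite{holleystroock} removed the invariance in dimensions one and two. We take from them the scheme of comparing a bulk dissipation, monotone in the volume, with its square root on the boundary. Jahnel and K\"oppl \cite{jahnel} extended that scheme to exclude periodic behavior, and continuum birth-and-death dynamics is studied in \cite{jksz}. These arguments concern reversible Markov generators. With general holding times, the state has a deterministic component, along which no entropy is dissipated. Our use of Jensen's inequality at the ends of calls is similar to its use for age-structured equations by Michel, Mischler and Perthame \cite{michel}.

\section{Problem Setup}\label{sec:setup}

\subsection{Framework}

A \emph{call} is a triple $c=(r,u,s)\in R\times\R\times(0,\infty)$. It starts at $\alpha(c)=u$, ends at $\omega(c)=u+s$, and is in progress on $[\alpha(c),\omega(c))$. The offered calls form a Poisson process $Y$ of intensity
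\[
m(dc)=\lambda_r\,du\,G_r(ds).
\]
Almost surely, all the starting and ending times in $Y$ are distinct. By \eqref{eq:finite}, each link is used by finitely many calls of $Y$ during any bounded time interval.

Given $X\subset Y$, let $n(t)$ count the calls of $X$ in progress at $t$ on each route. Let $e_r$ be the unit vector of route $r$.

\begin{definition}
Let $t_0\in[-\infty,\infty)$. A \emph{regime started at $t_0$} is a random subset $X$ of $Y$, possibly defined on a larger probability space, with the following properties.
\begin{enumerate}
\item[(R1)] Almost surely, a call $(r,u,s)\in Y$ belongs to $X$ if and only if $u>t_0$ and $n(u-)+e_r$ is allowed by all the links of $r$.
\item[(R2)] For every $t$, the calls of $Y$ starting after $t$ are independent of the calls of $X$ and $Y$ starting at or before $t$.
\end{enumerate}
Its state is $S_t=\{(r,t-u,s):(r,u,s)\in X,\ u\le t<u+s\}$. Stationary and periodic regimes have $t_0=-\infty$.
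\end{definition}

In a regime, $n(t)$ is always feasible. To see this at a given link, apply (R1) to the latest of its calls in progress. We do not assume that $X$ is a function of $Y$, or that the dynamics has a unique solution. When the routes are bounded and the rates per link are bounded, the usual percolation construction gives a unique regime for finite $t_0$. That regime is translation invariant if the network is homogeneous.

The definition includes all invariant laws of the Markov process of states. Indeed, run such a process on the whole time axis. By stationarity, the probability that some call present on a given link at time $-T$ survives until time $0$ tends to zero with $T$. So every call in the system comes from $Y$.

\subsection{Limits of Regimes}

A measurable function $F(X,Y)$ is \emph{local} if it depends on $X$ only through the calls that use a fixed finite set of links during a fixed bounded time interval.

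\begin{lemma}\label{lem:compact}
Let $(X^k,Y)$, $k\ge1$, satisfy $X^k\subset Y$ and (R2). Suppose that, for every route $r$ and bounded interval $I$, the probability that a call on $r$ starting in $I$ violates (R1), with $t_0=-\infty$, tends to zero. Then there is a regime $X$ started at $-\infty$ such that, along a subsequence,
\[
\E F(X^k,Y)\to\E F(X,Y)
\]
for every local $F$ dominated by an integrable function of $Y$.
\end{lemma}

The proof is in Appendix~\ref{app:compact}.

\section{Local Densities}\label{sec:densities}

Fix a regime and a finite set $\Lambda\subset J$. Let $R_\Lambda$ be the set of routes that meet $\Lambda$, and let $\partial\Lambda$ consist of those that are not contained in $\Lambda$. Put $\rho(\Lambda)=\sum_{r\in R_\Lambda}\rho_r$. We write $X_t^\Lambda$ for the set of calls of $X$, on routes of $R_\Lambda$, that are in progress at $t$.

Let $\Gamma$ be the space of finite sets of calls on routes of $R_\Lambda$. We equip it with the measure $M=\sum_{k\ge0}m^{\otimes k}/k!$. The Mecke formula \cite[Chapter~4]{last} states that
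\begin{equation}\label{eq:mecke}
\E\sum_{x\in\Gamma,\ x\subset Y}\varphi(x)=\int_\Gamma\varphi\,dM,\qquad\varphi\ge0 .
\end{equation}
For $x\in\Gamma$, let $\alpha(x)$ be its latest starting time and $\omega(x)$ its earliest ending time, with $\alpha(\emptyset)=-\infty$ and $\omega(\emptyset)=\infty$. Set
\[
\Gamma_t=\{x\in\Gamma:\alpha(x)\le t<\omega(x)\}.
\]
Then $M(\Gamma_t)=e^{\rho(\Lambda)}$. After normalization, the restriction of $M$ to $\Gamma_t$ is the law of the calls of $Y$ on $R_\Lambda$ that are in progress at $t$.

A non-empty $x$ with $\alpha(x)<\omega(x)$ can be decomposed by singling out either the last call to start or the first call to end. Hence the integral of a function $F\ge0$ over all such $x$ equals each of the two expressions
\begin{align}
&\sum_{r\in R_\Lambda}\lambda_r\int du\int_{\Gamma_u}M(dy)\int G_r(ds)\,F\big(y\cup\{(r,u,s)\}\big),\label{eq:last}\\
&\sum_{r\in R_\Lambda}\lambda_r\int du\int_{\Gamma_u}M(dy)\int G_r(ds)\,F\big(y\cup\{(r,u-s,s)\}\big).\label{eq:first}
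\end{align}
Here $u=\alpha(x)$ in \eqref{eq:last}, and $u=\omega(x)$ in \eqref{eq:first}.

For $r\in R_\Lambda$, define two measures on $\R\times\Gamma$ by
\begin{align*}
A_r^\Lambda(\varphi)&=\int_{t_0}^\infty\E\big[\varphi(u,X_u^\Lambda)\,\one_{\{n(u)+e_r\text{ feasible}\}}\big]\,du,\\
B_r^\Lambda(\varphi)&=\frac1{\lambda_r}\,\E\sum_{c\in X\text{ on }r}\varphi\big(\omega(c),X_{\omega(c)}^\Lambda\big).
\end{align*}
By (R2) and the compensation formula, $\lambda_rA_r^\Lambda$ is the intensity of the time and the configuration found by the calls accepted on $r$. Likewise, $\lambda_rB_r^\Lambda$ is the intensity of the time and the configuration left behind by the calls departing from $r$. Since $X\subset Y$, both $A_r^\Lambda$ and $B_r^\Lambda$ give mass at most $|I|$ to $I\times\Gamma$, for every interval $I$.

\begin{lemma}\label{lem:density}
The law of $X_t^\Lambda$ has a density $f_t$ with respect to $M$. The measures $A_r^\Lambda$ and $B_r^\Lambda$ have densities $a_r$ and $b_r$ with respect to $du\,M(dx)$. All these densities take values in $[0,1]$, they vanish outside $\Gamma_u$ at time $u$, and $a_r(u,x)\le f_u(x)$. They can be chosen so that, for almost every $x$, the function $t\mapsto f_t(x)$ is locally absolutely continuous on $[\alpha(x),\omega(x))$, and the following hold almost everywhere:
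\begin{align}
\partial_uf_u(x)&=\sum_{r\in R_\Lambda}\lambda_r\big(b_r(u,x)-a_r(u,x)\big),&&x\in\Gamma_u,\label{eq:flow}\\
f_u\big(y\cup\{(r,u,s)\}\big)&=a_r(u,y),&&y\in\Gamma_u,\label{eq:in}\\
\int f_{u-}\big(y\cup\{(r,u-s,s)\}\big)\,G_r(ds)&=b_r(u,y),&&y\in\Gamma_u.\label{eq:out}
\end{align}
\end{lemma}

\begin{proof}
Since $X_t^\Lambda\subset Y$, formula \eqref{eq:mecke} shows that $f_t$ exists and is at most one. The definition of $A_r^\Lambda$ then gives the existence of $a_r\le f$.

Consider the mean measure of the configurations $X^\Lambda_{\omega(c)-}$, where $c$ ranges over the calls of $X$ on $R_\Lambda$. A given subset of $Y$ occurs at most once among these configurations. So this measure has a density $f^{\rm out}\le1$. By \eqref{eq:first}, $B_r^\Lambda$ has density
\[
b_r(u,y)=\int f^{\rm out}\big(y\cup\{(r,u-s,s)\}\big)\,G_r(ds).
\]
Next consider the mean measure of the configurations $X^\Lambda_{\alpha(c)}$. By the compensation formula and \eqref{eq:last}, it has density $f^{\rm in}(y\cup\{(r,u,s)\})=a_r(u,y)$.

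Let $\varphi$ be bounded and let $I=(t_1,t_2]$. Write $\varphi(X_{t_2}^\Lambda)-\varphi(X_{t_1}^\Lambda)$ as the sum of its jumps, whose number is integrable, and take expectations. As $\varphi$ is arbitrary, for almost every $x$,
\begin{equation}\label{eq:integrated}
f_{t_2}(x)-f_{t_1}(x)=\sum_{r\in R_\Lambda}\lambda_r\int_I(b_r-a_r)(u,x)\,du
+f^{\rm in}(x)\one_{\{\alpha(x)\in I\}}-f^{\rm out}(x)\one_{\{\omega(x)\in I\}} .
\end{equation}
Outside one null set, this holds for all rational $t_1<t_2$. For $x\ne\emptyset$, take $t_1<\alpha(x)$ and use the right side to define $f_{t_2}(x)$ for every real $t_2\in[\alpha(x),\omega(x))$. This is a version of the density at each time. It is absolutely continuous, and starts from $f^{\rm in}(x)$. Taking a rational $t_2>\omega(x)$ in \eqref{eq:integrated} shows that its left limit at $\omega(x)$ is $f^{\rm out}(x)$. For $x=\emptyset$, which is an atom of $M$, the last two terms are absent and \eqref{eq:integrated} holds for all $t_1<t_2$.
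\end{proof}

For a bounded interval $I\subset(t_0,\infty)$, define the squared Hellinger distance
\[
D_r^\Lambda(I)=\frac1{|I|}\int_I\int_\Gamma\big(\sqrt{a_r}-\sqrt{b_r}\big)^2\,dM\,du .
\]
We shall use three properties of this quantity.
\begin{enumerate}
\item[(D1)] $D_r^\Lambda(I)\le2$, by the bound on the masses.
\item[(D2)] If $\Lambda\subset\Lambda'$ and $r\in R_\Lambda$, then $D_r^\Lambda(I)\le D_r^{\Lambda'}(I)$. Indeed, $A_r^\Lambda$ and $B_r^\Lambda$ are the images of $A_r^{\Lambda'}$ and $B_r^{\Lambda'}$ under the same map, and taking images does not increase the Hellinger distance.
\item[(D3)] $D_r^\Lambda(I)$ is determined by the laws of the states $S_t$. For $a_r$ this is clear from the definition, and for $b_r$ it follows from \eqref{eq:out}.
\end{enumerate}

\section{Rate Conservation for the Entropy}\label{sec:entropy}

Let $H_\Lambda(t)=\int_{\Gamma_t}f_t\log f_t\,dM$. Since $m$ is invariant under time shifts, this is a function of the law of $S_t$. The bound $f_t\le1$ and Jensen's inequality give
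\begin{equation}\label{eq:Hbound}
-\rho(\Lambda)\le H_\Lambda(t)\le0 .
\end{equation}
The next proposition is the only estimate on the dynamics that the positive results need.

\begin{proposition}\label{prop:entropy}
For every regime, every finite $\Lambda$ and every bounded interval $I=(t_1,t_2]\subset(t_0,\infty)$,
\begin{equation}\label{eq:main}
\sum_{r\subset\Lambda}\lambda_rD_r^\Lambda(I)\le2\sum_{r\in\partial\Lambda}\lambda_r\sqrt{D_r^\Lambda(I)}+\frac{H_\Lambda(t_1)-H_\Lambda(t_2)}{|I|}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$. Put $\psi(z)=(z+\varepsilon)\log(z+\varepsilon)$ and $H^\varepsilon(t)=\int_{\Gamma_t}\psi(f_t)\,dM$. The function $\psi$ is convex, and $\psi$ and $\psi'$ are bounded on $[0,1]$. All the integrals below are therefore finite.

The quantity $H^\varepsilon(t)$ changes in three ways: configurations enter $\Gamma_t$, configurations leave it, and $f_t(x)$ varies in between. By \eqref{eq:last} and \eqref{eq:in}, those entering during $I$ add
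\[
\sum_{r\in R_\Lambda}\lambda_r\int_I\int_{\Gamma_u}\psi(a_r)\,dM\,du .
\]
By \eqref{eq:first}, \eqref{eq:out} and Jensen's inequality for $G_r$, those leaving remove at least the same expression with $b_r$ in place of $a_r$. Using \eqref{eq:flow} for the variation in between, we get
\begin{equation}\label{eq:balance}
H^\varepsilon(t_2)-H^\varepsilon(t_1)\le\sum_{r\in R_\Lambda}\lambda_r\int_I\int_{\Gamma_u}Q_r\,dM\,du,
\qquad Q_r=\psi(a_r)-\psi(b_r)+(b_r-a_r)\psi'(f).
\end{equation}
Let $h(z)=z\log z-z+1$. Write $\tilde a=a_r+\varepsilon$, $\tilde b=b_r+\varepsilon$ and $\tilde f=f+\varepsilon$. Expanding the logarithms gives
\[
Q_r=\tilde f\,\big[h(\tilde a/\tilde f)-h(\tilde b/\tilde f)\big].
\]

Suppose first that $r\subset\Lambda$. Whether a call can be added on $r$ is then determined by $x$. If it cannot, then $a_r=0$. In that case $b_r=0$ as well, because the occupancy just before a departure is feasible, and so $Q_r=0$. If it can, then $a_r=f$. Since $h(1)=0$ and $h(z)\ge(\sqrt z-1)^2$, in both cases
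\[
Q_r\le-\big(\sqrt{\tilde a}-\sqrt{\tilde b}\big)^2 .
\]

Now let $r\in\partial\Lambda$. The derivative of $v\mapsto h(v^2)$ is $4v\log v$. It lies in $[-2,0]$ on $(0,1]$ and is positive on $(1,\infty)$. Thus $h(z)-h(z')\le2|\sqrt z-\sqrt{z'}|$ whenever $z\le1$. As $\tilde a\le\tilde f$,
\[
Q_r\le2\sqrt{\tilde f}\,\big|\sqrt{\tilde a}-\sqrt{\tilde b}\big| .
\]

Insert these two bounds in \eqref{eq:balance} and let $\varepsilon\to0$, by dominated convergence. Since $\int f_u\,dM=1$, the Cauchy--Schwarz inequality bounds the term of a boundary route by $2\lambda_r|I|\sqrt{D_r^\Lambda(I)}$. This proves \eqref{eq:main}.
\end{proof}

\section{From Partial Balance to Gibbs Measures}\label{sec:balance}

We say that a regime started at $-\infty$ is \emph{balanced} if $A_r^\Lambda=B_r^\Lambda$ for all finite $\Lambda$ and all $r\in R_\Lambda$. It is enough to check this for $r\subset\Lambda$, since one can enlarge $\Lambda$ and then take images.

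\begin{proposition}\label{prop:gibbs}
In a balanced regime there is a Gibbs measure $\mu$ such that $S_t$ has law $\mu^G$ for every $t$.
\end{proposition}

\begin{proof}
Fix $\Lambda$. Let $n^o(t)$ be the occupancy of the routes outside $R_\Lambda$, and let $\nu(x)$ be the occupancy vector of $x\in\Gamma$. Call a \emph{weight} any function $w(n^o)$ with values in $[0,1]$ that depends only on the routes meeting some finite set of links. For a finitely supported $\nu$, the function
\[
\chi_\nu(n^o)=\one_{\{n^o+\nu\text{ feasible}\}}
\]
is a weight on the set of feasible $n^o$, because only the links used by $\nu$ have to be checked. Let $f_t^w$ be the density of the measure $\E[w(n^o(t));X_t^\Lambda\in\cdot\,]$.

We repeat the derivation of \eqref{eq:integrated} for the process $\varphi(X_t^\Lambda)\,w(n^o(t))$. Choose a finite $\Lambda'\supset\Lambda$ such that $w$ depends only on $R_{\Lambda'}$. The jumps caused by a route $r\in R_{\Lambda'}\setminus R_\Lambda$ contribute the integral of
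\[
\lambda_r\,\varphi(x)\,\big[w(n^o+e_r)-w(n^o)\big]
\]
against $A_r^{\Lambda'}-B_r^{\Lambda'}$, which is zero. For $r\in R_\Lambda$, the term corresponding to $b_r-a_r$ in \eqref{eq:integrated} is the integral of $\lambda_r\varphi(x)w(n^o)$ against $B_r^{\Lambda'}-A_r^{\Lambda'}$, which is also zero. Only the terms at $\alpha(x)$ and $\omega(x)$ remain.

For $x=\emptyset$ there are no such terms. Hence
\[
\kappa(w)=\E\big[w(n^o(t));X_t^\Lambda=\emptyset\big]
\]
does not depend on $t$. For $x\ne\emptyset$, the density $f_t^w(x)$ keeps its entrance value throughout $[\alpha(x),\omega(x))$. Write $x=y\cup\{(r,u,s)\}$ with $u=\alpha(x)$. The last call is accepted exactly when $n^o+\nu(y)+e_r=n^o+\nu(x)$ is feasible. So the entrance value is given by the compensation formula as in \eqref{eq:in}, and
\begin{equation}\label{eq:peel}
f_t^w(x)=f_u^{\,w\chi_{\nu(x)}}(y)\qquad\text{for almost every }x\in\Gamma_t\setminus\{\emptyset\}.
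\end{equation}

We claim that, for every weight $w$ and every $t$,
\begin{equation}\label{eq:dlr}
f_t^w(x)=\kappa\big(w\chi_{\nu(x)}\big)\qquad\text{for almost every }x\in\Gamma_t .
\end{equation}
This holds for $x=\emptyset$. Suppose it holds for configurations with $k$ calls. There are only countably many vectors $\nu(x)$, so by Fubini's theorem we may use it in \eqref{eq:peel} for almost every $(u,y)$. For $x$ with $k+1$ calls, this gives $f_t^w(x)=\kappa(w\chi_{\nu(x)}\chi_{\nu(y)})$. Since feasibility is preserved by the removal of calls, $\chi_{\nu(x)}\chi_{\nu(y)}=\chi_{\nu(x)}$. The claim follows by induction.

By \eqref{eq:dlr}, the conditional law of $X_t^\Lambda$ given $n^o(t)$ is proportional to $\chi_{\nu(x)}(n^o(t))\,M(dx)$ on $\Gamma_t$. In other words, it is the law of the calls of $Y$ on $R_\Lambda$ in progress at $t$, conditioned on feasibility. Those calls have independent Poisson counts of means $\rho_r$. Given the counts, their ages and holding times are independent, with the laws used in the definition of $\mu^G$. As $\Lambda$ is arbitrary, the law $\mu$ of $n(t)$ is Gibbs and $S_t$ has law $\mu^G$. The right side of \eqref{eq:dlr} does not depend on $t$, so neither does $\mu$.
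\end{proof}

\section{Recurrent Networks - Proof of Theorem \ref{thm:recurrent}}\label{sec:recurrent}

\subsection{Periodic Regimes Are Balanced}

Consider a periodic regime, which may be stationary, and an interval $I$ whose length is a period. The entropy term in \eqref{eq:main} vanishes. We omit $I$ from the notation.

Let $g:J\to[0,1]$ have finite support. For a route $r$, put
\[
p_r=\min_{j\in r}g(j),\qquad \Delta_r=\max_{j\in r}g(j)-p_r .
\]
Set $D_r=D_r^{\{g\ge p_r\}}$ if $p_r>0$, and $D_r=2$ otherwise. For $\theta\in(0,1)$, let $\Lambda_\theta=\{g>\theta\}$. If $\theta<p_r$, then $r\subset\Lambda_\theta$, and $D_r^{\Lambda_\theta}\ge D_r$ by (D2). If $p_r\le\theta<p_r+\Delta_r$, then $r\in\partial\Lambda_\theta$, and $D_r^{\Lambda_\theta}\le D_r$ by (D1) and (D2). Therefore \eqref{eq:main} gives
\[
\sum_{r:\,\theta<p_r}\lambda_rD_r\le2\sum_{r:\,p_r\le\theta<p_r+\Delta_r}\lambda_r\sqrt{D_r}.
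\]
Multiply by $2\theta$ and integrate over $(0,1)$. All the sums are finite by \eqref{eq:finite}, and
\[
\sum_r\lambda_rp_r^2D_r\le\sum_r\lambda_r\big(4p_r\Delta_r+2\Delta_r^2\big)\sqrt{D_r}
\le\frac12\sum_r\lambda_rp_r^2D_r+(8+2\sqrt2)\,\mathcal{E}(g).
\]
Hence $\sum_r\lambda_rp_r^2D_r\le22\,\mathcal{E}(g)$.

Now fix a finite $\Lambda$ and a route $r\subset\Lambda$. If $g=1$ on $\Lambda$, then $p_r=1$ and $D_r\ge D_r^\Lambda$. Thus $\lambda_rD_r^\Lambda\le22\,\mathcal{E}(g)$, and recurrence gives $D_r^\Lambda=0$. Since $I$ was any interval of one period, the regime is balanced. By Proposition~\ref{prop:gibbs}, it is stationary and its state has law $\mu^G$ with $\mu$ Gibbs.

\subsection{Every Gibbs Measure Occurs}

The following proposition completes the proof of Theorem~\ref{thm:recurrent}. It does not require recurrence.

\begin{proposition}\label{prop:exist}
For every network and every Gibbs measure $\mu$, there is a regime in which $S_t$ has law $\mu^G$ for all $t$.
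\end{proposition}

\begin{proof}
Let $F$ be a finite set of routes, and draw $\eta$ from $\mu$ independently of $Y$. Accept calls on the routes of $F$ only, and test feasibility with the occupancies outside $F$ frozen at $\eta$.

Almost surely, there are arbitrarily negative times at which no call of $Y$ on $F$ is in progress. Running the dynamics from any such time defines a set $X^F$ of accepted calls, which does not depend on the time chosen. Given $\eta$, this is a stationary regime of a finite network. That network is recurrent, by taking $g=1$, and its only Gibbs measure is the conditional law of $\mu$ given $\eta$ outside $F$. By the previous subsection, the state of $X^F$ at each time therefore has the law of $\mu^G$ restricted to $F$.

A Gibbs measure satisfies $\mu(n_r\ge1)\le\rho_r$. By \eqref{eq:finite}, as $F$ increases to $R$, the probability that $\eta$ has a call outside $F$ on a given link tends to zero. Lemma~\ref{lem:compact} thus applies to the sets $X^F$. In the limit, the state has law $\mu^G$ at every time.
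\end{proof}

\section{Homogeneous Networks - Proof of Theorem \ref{thm:lattice}}\label{sec:lattice}

Let $\Lambda_N=\{-N,\dots,N\}^d\times K$ and $V_N=(2N+1)^d$. By homogeneity, \eqref{eq:finite} and dominated convergence,
\[
\sum_{r\in\partial\Lambda_N}\lambda_r\le\sum_{j\in\Lambda_N}\ \sum_{r\ni j,\ r\not\subset\Lambda_N}\lambda_r=o(V_N).
\]
Also $\rho(\Lambda_N)\le\bar\rho\,V_N$, where $\bar\rho=\sum_{j\in\{0\}\times K}\sum_{r\ni j}\rho_r$.

Consider a translation invariant regime, a finite $\Lambda$ and a route $r\subset\Lambda$. There are $(1-o(1))V_N$ vectors $z$ with $\Lambda+z\subset\Lambda_N$, and the corresponding routes $r+z$ are distinct. For each of them, (D2) and (D3) give
\[
D_{r+z}^{\Lambda_N}(I)\ge D_{r+z}^{\Lambda+z}(I)=D_r^\Lambda(I).
\]
Apply \eqref{eq:main} to $\Lambda_N$, divide by $V_N$, and use (D1) and \eqref{eq:Hbound}. For $I=(t_1,t_2]$, we obtain
\begin{equation}\label{eq:total}
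\lambda_r\,|I|\,D_r^\Lambda(I)\le\limsup_{N\to\infty}\frac{H_{\Lambda_N}(t_1)-H_{\Lambda_N}(t_2)}{V_N}\le\bar\rho .
\end{equation}

\subsection{Proof of Part 1}

If the regime is periodic and $|I|$ is a period, the middle term of \eqref{eq:total} is zero. The regime is then balanced, and Proposition~\ref{prop:gibbs} applies. The resulting Gibbs measure is translation invariant because the regime is. The converse is Proposition~\ref{prop:exist}.

\subsection{Proof of Part 2}

The quantity $|I|D_r^\Lambda(I)$ is the integral over $I$ of a non-negative function of time. By \eqref{eq:total}, this function is integrable on $(t_0,\infty)$. Hence $D_r^\Lambda(I+t)\to0$ as $t\to\infty$, for every bounded $I$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:tv}
\int_{I+t}\int_\Gamma|a_r-b_r|\,dM\,du\le2\,|I|\sqrt{D_r^\Lambda(I+t)}\longrightarrow0 .
\end{equation}

Given times $t_k\to\infty$, shift $(X,Y)$ backwards in time by $t_k$. By Lemma~\ref{lem:compact}, a subsequence converges to a regime started at $-\infty$. Let $\varphi$ be bounded and supported in $I\times\Gamma$. Then $A_r^\Lambda(\varphi)$ and $B_r^\Lambda(\varphi)$ are expectations of local functions. The first of these functions is bounded, and the second is dominated by a multiple of the number of calls of $Y$ on $r$ that end in $I$. So both quantities converge, and \eqref{eq:tv} shows that the limiting regime is balanced.

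By Proposition~\ref{prop:gibbs}, its state at time $0$ has law $\mu^G$ with $\mu$ Gibbs. This law is the local limit of the laws of $S_{t_k}$ along the subsequence, and in particular it is translation invariant. \qed

\section{A Sensitive Network - Proof of Theorem \ref{thm:sensitive}}\label{sec:example}

The idea is to let a periodic signal enter from infinity along a chain of increasingly fast routes. Two copies of the chain receive the same signal, and this synchronizes their slowest routes.

\subsection{The Network}

A \emph{chain} has routes $0,1,2,\dots$, and routes $k$ and $k+1$ share a link of capacity one. Holding times are constant. Let $\varepsilon=10^{-4}$. Route $0$ has $\tau_0=1$ and $\lambda_0=\lambda=20$. For $k\ge1$, set
\[
\rho_k=\varepsilon^{-2^{k-1}},\qquad\tau_k=1/\rho_k,\qquad\lambda_k=\rho_k^2 .
\]
In particular, $\rho_{k+1}=\rho_k^2$. The network consists of two disjoint chains, and we mark the routes of the second with primes.

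Let $\mu$ be an occupancy law that is invariant for exponential holding times of the same means. Applying the generator to the function $n_0n_{0'}$ gives
\begin{equation}\label{eq:exp}
\lambda\,\mu(n_0=n_1=0,\ n_{0'}=1)+\lambda\,\mu(n_{0'}=n_{1'}=0,\ n_0=1)=2\,\mu(n_0=n_{0'}=1).
\end{equation}
Every Gibbs measure also satisfies \eqref{eq:exp}, since each term on the left then equals $\mu(n_0=n_{0'}=1)$. We construct a stationary regime whose occupancy law violates it.

\subsection{Transmission of the Signal}

For odd $k$ let $W_k=[0,\frac12)+2\Z$, and for even $k$ let $W_k=[\frac12,2)+2\Z$. Fix $L\ge3$. In both chains, keep only the routes $0,\dots,L+1$. For $k\in\{L,L+1\}$, let route $k$ refuse every call offered during $W_k$. As in Proposition~\ref{prop:exist}, this finite system can be run from time $-\infty$. Its law is invariant under a time shift by $2$.

Within one component interval of $W_k$, let $v_k$ be the expected time during which route $k$ is busy. For $k<L$, let $u_k$ be the expected time in that interval during which routes $k$ and $k+1$ are both idle. A call carried over from before the interval contributes at most $\tau_k$ to $v_k$. For $k<L$, the expected number of calls accepted on route $k$ during the interval is at most $\lambda_ku_k$. Hence
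\[
v_L\le\tau_L,\qquad v_{L+1}\le\tau_{L+1},\qquad v_k\le\tau_k+\rho_ku_k\quad(k<L).
\]

Let $k<L$. At a time in $W_k$ when routes $k$, $k+1$ and $k+2$ are all idle, route $k+1$ accepts any offered call. By periodicity, it accepts on average at most $2/\tau_{k+1}$ calls per period. The expected total length of such times in a period is therefore at most $2/\rho_{k+1}$. Since $W_{k+2}=W_k$,
\[
u_k\le2/\rho_{k+1}+v_{k+2}.
\]
Downward induction now gives $v_k\le4/\rho_k$ for $1\le k\le L+1$, because for $1\le k<L$,
\[
v_k\le\frac1{\rho_k}+\rho_k\Big(\frac2{\rho_k^2}+\frac4{\rho_k^4}\Big)\le\frac4{\rho_k}.
\]
In particular, $v_1\le4\varepsilon$ and $u_0\le2\varepsilon+4\varepsilon^2\le4\varepsilon$, uniformly in $L$.

\subsection{Violation of the Balance Equation}

Call the period $[0,2)$ \emph{good} if the following three events occur in both chains:
\begin{enumerate}
\item route $0$ accepts no call during $[-\frac32,0)\cup[\frac12,2)$;
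\item no call is offered to route $0$ during $[0,\frac12)$ while route $1$ is busy;
\item some call is offered to route $0$ during $[0,\frac14)$.
\end{enumerate}
By the compensation formula, the period fails to be good with probability at most
\[
2\big(2\lambda u_0+\lambda v_1+e^{-\lambda/4}\big)\le2\big(12\lambda\varepsilon+e^{-5}\big)<\tfrac1{10}.
\]

In a good period, each of the routes $0$ and $0'$ is idle at time $0$, accepts a call before time $\frac14$, and accepts no other call. Both are then busy throughout $[\frac14,1)$. Let $Z$ be the number of calls accepted on $0$ or $0'$ during the period that find the other route busy. Then $Z=1$ in a good period, and $Z\le4$ always. Consequently $\E Z\le1.3$, while the expected time during which both routes are busy is at least $\frac34\cdot\frac9{10}=0.675$.

Shift the system by an independent time, uniform on $[0,2)$. The result is stationary and satisfies (R2). It satisfies (R1) on the routes $k<L$. For its occupancy law, the left side of \eqref{eq:exp} equals $\E Z/2\le0.65$. The right side equals the expected time per period during which both routes are busy, which is at least $0.675$.

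Finally, let $L\to\infty$ and apply Lemma~\ref{lem:compact}. The limit is a stationary regime of the infinite network with the same two bounds. Its occupancy law violates \eqref{eq:exp}, which proves the theorem. \qed

\section{Discussion and Conclusion}

On a recurrent network, and for translation invariant regimes on $\Z^d$, the holding time laws have no influence on the set of stationary occupancy laws. The loads at which uniqueness fails can therefore be read from the equilibrium model. Inequality \eqref{eq:main} also locates the only possible source of sensitivity, namely a flow of entropy through the boundaries of all large sets of links. Theorem~\ref{thm:sensitive} shows that such a flow can occur. We have not determined whether it can produce sensitivity in a homogeneous network of dimension three or more.

\appendix
\section*{APPENDIX}

\section{Proof of Lemma \ref{lem:compact}}\label{app:compact}

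Enumerate the calls of $Y$ measurably, and encode $X^k$ by a sequence $\xi^k\in\{0,1\}^{\mathbb N}$. For each finite binary word $\sigma$, the conditional probability given $Y$ that $\xi^k$ begins with $\sigma$ is a function of $Y$ with values in $[0,1]$. By a diagonal argument, all these functions converge weakly in $L^2$ along one subsequence. The limits are non-negative and consistent. They define a conditional law of a sequence $\xi$ given $Y$, and hence a pair $(X,Y)$.

By construction, $\E F(X^k,Y)\to\E F(X,Y)$ if $F$ is bounded and depends only on $Y$ and on the first $\ell$ entries of the sequence. A local $F$ depends only on $Y$ and on the first $\ell(Y)$ entries, where $\ell(Y)<\infty$ almost surely. Suppose that $|F|\le\Phi(Y)$ with $\Phi$ integrable. Restricting $F$ to the event $\{\ell(Y)\le\ell,\ \Phi(Y)\le\ell\}$ changes its expectation by an amount that tends to zero as $\ell\to\infty$, uniformly in $k$. This proves the convergence.

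The indicator that (R1) is violated on a given route during a bounded interval is local, so the limit satisfies (R1). Let $F$ be a bounded local function of the calls of $X$ and $Y$ starting at or before $t$. Let $F'$ be a bounded function of the calls of $Y$ starting after $t$. The identity $\E[FF']=\E F\,\E F'$ passes to the limit, and a monotone class argument gives (R2). \qed

\section{Proof of Proposition \ref{prop:planar}}\label{app:planar}

For $N\ge3$, give each link at site $z$ the value
\[
g_N(z)=\min\Big\{1,\ \max\Big\{0,\ 2-\frac{\log|z|}{\log N}\Big\}\Big\},
\]
where $|z|$ is the sup norm. This function equals $1$ for $|z|\le N$ and $0$ for $|z|\ge N^2$. Below, $C$ denotes absolute constants.

Consider a route of diameter $\ell\ge1$ with first site $z$. There are at most $C\ell^d$ sites with $|z|\le2\ell$. For these, the oscillation of $g_N$ on the route is at most one, and it is zero if $3\ell\le N$. If $|z|>2\ell$, the oscillation is at most $C\ell/(|z|\log N)$, and it is zero unless $N/2\le|z|\le2N^2$. Summing the squares over $z$, for $d\le2$, we find
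\[
\mathcal{E}(g_N)\le C\sum_{\ell\ge1}\ell^d\lambda^*(\ell)\Big(\one_{\{3\ell>N\}}+\frac1{\log N}\Big).
\]
The right side tends to zero as $N\to\infty$. \qed

\end{document}
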